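# Rounding of arbitrary random variables and sharp forms of Sheppard's correction

Claude

*Autonomous unpublished manuscript*

Janson (2006) expanded the characteristic function and the moments of a rounded continuous random variable in Fourier series, using Cesàro summation for the former and a decay condition for the latter. We show that both formulas hold with ordinary symmetric sums for every distribution, with one extra term for atoms. The decay condition is instead shown to be equivalent to a given rate of convergence of Sheppard's corrections on fine grids. For log-concave distributions, we prove that rounding to a grid of width $h$ changes the variance by an amount between $-h^2/12$ and $h^2/4$, and that both constants are optimal. Finally, we answer a question of Janson and Szpankowski by showing that the limit function in biased leader election is not always a distribution function.

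**1. Introduction.** Let $X$ be a real random variable with characteristic function $\varphi$. Sheppard's corrections [11] say that rounding $X$ has roughly the same effect on the moments as adding an independent uniform variable. For continuous $X$, Janson [3] made this exact. His formula for the characteristic function is in general only asserted in the Cesàro sense, and his formula for the $m$th moment assumes that, for some $\delta>0$,

$$(1.1)\qquad D^k\varphi(t)=O(|t|^{-\delta}),\qquad 0\le k\le m-1,$$

where $D=d/dt$. Variables with values in $q^{-1}\mathbb Z$ were later treated in [4]. More recently, Plaue and Gutzeit [10] bounded the errors in the first two moments for densities of bounded variation. Their paper also surveys the older literature.

We remove the hypotheses from the exact formulas (Theorems 2.1 and 2.2), determine what (1.1) is equivalent to (Theorem 2.5), and find the optimal bound for the error in the variance of a log-concave variable (Theorem 2.7). Section 4 deals with the open problem at the end of [3].

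**2. Results.** Write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\mathbb Z$. Let $U\sim U(0,1)$ be independent of $X$, and let $\widetilde\varphi$ be the characteristic function of $X+U$. Following [3], put

$$X_\alpha:=\lfloor X+\alpha\rfloor-\alpha+1=X+1-\{X+\alpha\},\qquad \beta_m(\alpha):=\mathbb E X_\alpha^m-\mathbb E(X+U)^m .$$

Two-sided series are understood as limits of the sums over $|n|\le N$.

THEOREM 2.1. *Let $X$ be any random variable, and let $f:\mathbb R\to\mathbb C$ be locally absolutely continuous with $\mathbb E|f(X)|<\infty$ and $\mathbb E|f'(X+U)|<\infty$. Put $c_n:=\mathbb E\bigl(f(X+U)e^{2\pi \mathrm in(X+U)}\bigr)$. Then, for every $\alpha$,*

$$(2.1)\qquad \mathbb E f(X_\alpha)=\sum_{n=-\infty}^\infty c_ne^{2\pi \mathrm in\alpha}+\tfrac12\,\mathbb E\bigl(f(X+1)-f(X);\,X+\alpha\in\mathbb Z\bigr).$$

*The series converges, and its partial sums are uniformly bounded. If $X$ is continuous, the last term vanishes and the convergence is uniform in $\alpha$.*

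Section 3 contains the proofs. The choices $f(x)=e^{\mathrm itx}$ and $f(x)=x^m$ give Theorems 2.1 and 2.3 of [3] without their provisos.

THEOREM 2.2. *Let $X$ be continuous.*

(i) *For every real $t$, and more generally every complex $t$ with $\mathbb E|e^{\mathrm itX}|<\infty$,*
$$\mathbb E e^{\mathrm itX_\alpha}=\sum_{n=-\infty}^\infty e^{2\pi \mathrm in\alpha}\,\widetilde\varphi(t+2\pi n).$$

(ii) *If $\mathbb E|X|^m<\infty$, then*
$$\beta_m(\alpha)=\sum_{n\ne0}\mathrm i^{-m}D^m\widetilde\varphi(2\pi n)\,e^{2\pi \mathrm in\alpha}.$$

*Both series converge uniformly in $\alpha$. If $X$ has atoms, the formulas hold pointwise after adding the last term of* (2.1).

The only assumption in (ii) is the one needed for $\mathbb E X_\alpha^m$ to exist.

REMARK 2.3. The proof is classical in method: it is a form of Poisson summation for functions of bounded variation [12, Chapter II], based on the bounded convergence of the sawtooth series. That series is used similarly in [10, Proposition 5.3] for $m\le2$ and densities of bounded variation.

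REMARK 2.4. Symmetric summation is essential. For continuous $X$ with finite mean,
$$\beta_1(\alpha)=\sum_{n\ne0}\frac{\varphi(2\pi n)}{2\pi \mathrm in}e^{2\pi \mathrm in\alpha},$$
and the part with $n>0$ converges by itself if and only if $\mathbb E\log(1/\|X+\alpha\|)<\infty$.

Indeed, its real part always converges. The imaginary part of its $N$th partial sum is $-\mathbb E L_N(X+\alpha)/(2\pi)$, where $L_N(y):=\sum_{n=1}^N n^{-1}\cos 2\pi ny$. This function converges for $y\notin\mathbb Z$ and equals $\log\min(N,1/\|y\|)+O(1)$ uniformly. The claim follows by dominated and monotone convergence. The condition fails, for example, for $\alpha=0$ and the density $1/(x\log^2x)$ on $(0,1/e)$.

To see what (1.1) really controls, we vary the width $h$ of the grid. Put
$$X_{\alpha,h}:=h\,(X/h)_\alpha,\qquad \beta_j(\alpha,h):=\mathbb E X_{\alpha,h}^j-\mathbb E(X+hU)^j,$$
and let $\varepsilon_m(h):=\max_{1\le j\le m}\sup_\alpha|\beta_j(\alpha,h)|$. Thus $\varepsilon_m(h)$ measures the error in the first $m$ of Sheppard's corrections.

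THEOREM 2.5. *Let $\mathbb E|X|^m<\infty$ and $\delta\ge0$. Then $\varepsilon_m(h)=O(h^{1+\delta})$ as $h\to0$ if and only if* (1.1) *holds as $|t|\to\infty$. The same is true with $o$ in place of $O$ in both conditions.*

*In particular, if $\mathbb E X^2<\infty$, the two estimates*
$$\mathbb E X_{\alpha,h}=\mathbb E X+\frac h2+o(h^2),\qquad \operatorname{Var}X_{\alpha,h}=\operatorname{Var}X+\frac{h^2}{12}+o(h^2)$$
*hold uniformly in $\alpha$ if and only if $\varphi(t)$ and $\varphi'(t)$ are both $o(1/|t|)$.*

Sufficient conditions for Sheppard's corrections go back at least to Kendall [8]. In [10], errors $o(h^2)$ are obtained for densities of bounded variation without jumps, provided that the derivative has no singular continuous part. That proviso cannot be dropped.

EXAMPLE 2.6. Let $X$ be the sum of a Cantor distributed variable and an independent $U(0,1)$ variable. Its density is continuous, unimodal and compactly supported. We have
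$$|t\varphi(t)|=|e^{\mathrm it}-1|\prod_{k\ge1}|\cos(t/3^k)|,$$
which takes the same positive value at all points $t=3^j\pi$, $j\ge0$. By Theorem 2.5, the error in the mean is $O(h^2)$ but not $o(h^2)$.

For log-concave densities, the error in the variance has a bound that depends on the width of the grid alone.

THEOREM 2.7. *Let $X$ have a log-concave density with supremum $M$. Then, for every $\alpha$,*

$$(2.2)\qquad -\frac1{12}\le \operatorname{Var}X_\alpha-\operatorname{Var}X\le\frac14-\frac1{12(1+M)^2}.$$

*Consequently, for every $h>0$ and every $\alpha$,*

$$(2.3)\qquad \Bigl|\operatorname{Var}X_{\alpha,h}-\operatorname{Var}X-\frac{h^2}{12}\Bigr|\le\frac{h^2}6 .$$

*The constant $1/6$ is optimal on both sides.*

EXAMPLE 2.8. If $X\sim U(0,N)$ with $N$ an integer, then $\operatorname{Var}X_\alpha-\operatorname{Var}X=\alpha(1-\alpha)-\frac1{12}$ for $0\le\alpha\le1$ [3, Example 2.9]. Thus $\alpha=0$ attains the lower bound in (2.2). The choice $\alpha=\frac12$ gives $\frac16$, which is the limit of the upper bound as $M\to0$. If $X\sim U(-\eta,\eta)$ with $\eta\le1$, then $\operatorname{Var}X_0-\operatorname{Var}X=\frac14-\frac13\eta^2$, so the upper bound is also sharp as $M\to\infty$.

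Hence $[-\frac1{12},\frac14]$ is the smallest closed interval containing all the differences in (2.2). Sheppard's $\frac1{12}$ is its midpoint, and is therefore the minimax correction for log-concave laws.

REMARK 2.9. For a density $g$, put $V_0:=\int|dg|$ and $V_1:=\int|x-\mathbb E X|\,|dg(x)|$. Theorem 6.4 of [10] bounds the left-hand side of (2.3) by
$$\frac{1+3V_1}{24}h^2+\frac{V_0}{18\sqrt3}h^3+\frac{V_0^2}{256}h^4.$$
Since $V_1\ge1$, the bound (2.3) is strictly smaller for every log-concave law and every $h$. The bound of [10] applies to many other laws as well.

EXAMPLE 2.10. Unimodality is not enough for any bound of the type (2.3). Let $X$ be an equal mixture of $U(0,\frac12)$ and $U(0,N)$. Conditioning on the component gives $\operatorname{Var}X_0-\operatorname{Var}X=-N/16+O(1)$ and $\operatorname{Var}X_{1/2}-\operatorname{Var}X=N/16+O(1)$.

**3. Proofs.** We let $C$ denote constants that may change from line to line.

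PROOF OF THEOREM 2.1. Put
$$s(y):=\tfrac12-\{y\},\qquad R_N(y):=s(y)-\sum_{0<|n|\le N}\frac{e^{2\pi \mathrm iny}}{2\pi \mathrm in}.$$
Then $R_N=\frac12$ on $\mathbb Z$, and we have the standard estimate (see [12, Chapter II])

$$(3.1)\qquad |R_N(y)|\le C\min\bigl(1,(N\|y\|)^{-1}\bigr).$$

Fix $x$ and let $\theta:=\{x+\alpha\}$. For $0\le u<1$ we have $s(x+\alpha)-s(x+u+\alpha)=u-\mathbf 1[u\ge1-\theta]$. Integration by parts therefore gives
$$f(x+1-\theta)-\int_0^1f(x+u)\,du=\int_0^1f'(x+u)\bigl(s(x+\alpha)-s(x+u+\alpha)\bigr)\,du .$$
For $n\ne0$, it also gives
$$\int_0^1f(x+u)e^{2\pi \mathrm in(x+u)}\,du=\int_0^1f'(x+u)\,\frac{e^{2\pi \mathrm inx}-e^{2\pi \mathrm in(x+u)}}{2\pi \mathrm in}\,du .$$
All these quantities are bounded by a constant times $|f(x)|+\int_0^1|f'(x+u)|\,du$, so we may put $x=X$ and take expectations. This yields the exact remainder

$$(3.2)\qquad \mathbb E f(X_\alpha)-\sum_{|n|\le N}c_ne^{2\pi \mathrm in\alpha}=\mathbb E\Bigl(f'(X+U)\bigl(R_N(X+\alpha)-R_N(X+U+\alpha)\bigr)\Bigr).$$

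By (3.1), $R_N\to\frac12\mathbf 1_{\mathbb Z}$ boundedly. Moreover, $X+U+\alpha\notin\mathbb Z$ a.s., and $\mathbb E(f'(X+U)\mid X)=f(X+1)-f(X)$. Hence the partial sums are bounded, and (2.1) follows by dominated convergence.

If $X$ is continuous, the right-hand side of (3.2) is at most $\int|R_N(y+\alpha)|\,\nu(dy)$ in absolute value, where $\nu$ is a fixed finite measure on $\mathbb R/\mathbb Z$ without atoms. By (3.1), this is at most
$$C\nu\{y:\|y+\alpha\|\le N^{-1/2}\}+CN^{-1/2}\nu(\mathbb R/\mathbb Z).$$
This tends to $0$ uniformly in $\alpha$, by compactness of the circle. □

PROOF OF THEOREM 2.2. Both functions satisfy the hypotheses of Theorem 2.1. For $f(x)=e^{\mathrm itx}$ we have $c_n=\widetilde\varphi(t+2\pi n)$. For $f(x)=x^m$ we have $c_n=\mathrm i^{-m}D^m\widetilde\varphi(2\pi n)$, and $c_0=\mathbb E(X+U)^m$. □

PROOF OF THEOREM 2.5. Let $h\le1$ and $1\le j\le m$, and apply Theorem 2.1 to $X/h$ and $f(x)=(hx)^j$. For $n\neq0$, the coefficients are

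$$(3.3)\qquad c_{j,n}=\sum_{k=0}^{j-1}\binom jk h^{j-k}\,u_{j-k}(n)\,\mathrm i^{-k}D^k\varphi(2\pi n/h),\qquad u_l(n):=\int_0^1u^le^{2\pi \mathrm inu}\,du .$$

Here $u_1(n)=1/(2\pi \mathrm in)$ and $|u_l(n)|\le1/(\pi|n|)$. Put $\Phi(t):=\max_{0\le k<m}|D^k\varphi(t)|$, an even function.

*Necessity.* The series in (2.1) converges boundedly, and the last term of (2.1) vanishes for all but countably many $\alpha$. Hence $c_{j,1}$ is a Fourier coefficient of $\beta_j(\cdot,h)$, and $|c_{j,1}|\le\varepsilon_m(h)$.

For $n=1$, the term $k=j-1$ in (3.3) has modulus $jh|D^{j-1}\varphi(2\pi/h)|/(2\pi)$. The other terms are at most $Ch^2\Phi(2\pi/h)$. Taking the maximum over $j$, we obtain for small $h$
$$h\,\Phi(2\pi/h)\le4\pi\,\varepsilon_m(h).$$
This proves necessity in all cases.

*Sufficiency for $\delta>0$.* Since $\varphi(t)\to0$, $X$ has no atoms. Thus (2.1) and (3.3) give
$$\varepsilon_m(h)\le Ch\sum_{n\ge1}\frac{\Phi(2\pi n/h)}n .$$
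Both assertions follow, because $\sum n^{-1-\delta}<\infty$.

*Sufficiency for $\delta=0$.* The estimate $\varepsilon_m(h)=O(h)$ always holds, since $|X_{\alpha,h}-X|\le h$. Suppose that $\Phi(t)\to0$. For fixed $N$, the terms with $0<|n|\le N$ contribute $o(h)$. By (3.1) and (3.2), the remainder is at most
$$Ch\bigl(N^{-1/2}+\mathbb E((1+|X|)^{m-1};\mathcal E)\bigr),$$
where $\mathcal E$ is the event that $X/h+\alpha$ or $X/h+U+\alpha$ lies within $N^{-1/2}$ of an integer. Since $\varphi(2\pi n/h)\to0$ for each $n\ne0$, $\{X/h\}$ converges in distribution to $U$. Hence $\sup_\alpha\mathbb P(\mathcal E)\le4N^{-1/2}+o(1)$. Letting first $h\to0$ and then $N\to\infty$ gives $\varepsilon_m(h)=o(h)$.

The last assertion of the theorem is the case $m=2$, $\delta=1$, because
$$\operatorname{Var}X_{\alpha,h}-\operatorname{Var}X-h^2/12=\beta_2-(2\,\mathbb E X+h)\beta_1-\beta_1^2.\qquad\square$$

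PROOF OF THEOREM 2.7. After a translation, we may take $\alpha=0$. Let $g$ be the density of $X$, and put $K:=\lfloor X\rfloor$ and $\Theta:=\{X\}$. Then $\operatorname{Var}X_0=\operatorname{Var}K$, and $(K,\Theta)$ has joint density $g(k+\theta)$. Log-concavity gives

$$(3.4)\qquad g(k+\theta)\,g(k'+\theta')\le g(k+\theta')\,g(k'+\theta)\qquad\text{for all real }k\le k',\ \theta\le\theta'.$$

This is the Pólya frequency property [7]. Its use to obtain monotone conditional means is in the spirit of Efron [1].

*Upper bound.* For real $\theta$, put $\bar g(\theta):=\sum_kg(k+\theta)$. Where $\bar g>0$, put $\kappa(\theta):=\sum_kk\,g(k+\theta)/\bar g(\theta)$. The sums converge because $g$ decays exponentially, and $\mathbb E(K\mid\Theta)=\kappa(\Theta)$. For $\theta<\theta'$ in the domain of $\kappa$, (3.4) yields
$$\bar g(\theta)\bar g(\theta')\bigl(\kappa(\theta)-\kappa(\theta')\bigr)=\sum_{k<k'}(k'-k)\bigl(g(k+\theta')g(k'+\theta)-g(k+\theta)g(k'+\theta')\bigr)\ge0 .$$
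Thus $\kappa$ is nonincreasing. Since also $\kappa(\theta+1)=\kappa(\theta)-1$, its oscillation on $[0,1)$ is at most $1$. If $a$ is its supremum there, then
$$\kappa(\Theta)=a-\int_0^1I_y\,dy,\qquad I_y:=\mathbf 1[a-\kappa(\Theta)>y].$$
By monotonicity, $I_y=\mathbf 1[\Theta\ge t_y]$ a.s. for some $t_y\in[0,1]$. Since $X=K+\Theta$,

$$(3.5)\qquad\begin{aligned}\operatorname{Var}K-\operatorname{Var}X&=-2\operatorname{Cov}(\kappa(\Theta),\Theta)-\operatorname{Var}\Theta\\&=\int_0^1\bigl(2\operatorname{Cov}(I_y,\Theta)-\operatorname{Var}\Theta\bigr)\,dy\\&=\int_0^1\bigl(\operatorname{Var}I_y-\operatorname{Var}(\Theta-I_y)\bigr)\,dy .\end{aligned}$$

Clearly $\operatorname{Var}I_y\le\frac14$. The variable $Y:=\Theta-I_y$ is congruent to $X$ modulo $1$ and lies in $[t_y-1,t_y)$, so it has density $\bar g$ on that interval.

Each level set $\{g>z\}$ is an interval, and an interval of length $L$ contains at most $L+1$ points of $\mathbb Z+\theta$. Integrating over $0<z<M$ gives $\bar g\le1+M$. Hence $\mathbb P(|Y-\mathbb E Y|\le t)\le2(1+M)t$, and
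$$\operatorname{Var}Y\ge\int_0^{1/(2+2M)}2t\bigl(1-2(1+M)t\bigr)\,dt=\frac1{12(1+M)^2}.$$
Inserting these two estimates in (3.5) proves the upper bound.

*Lower bound.* Put $\tau(k):=\mathbb E(\Theta\mid K=k)$ when $\mathbb P(K=k)>0$. The computation above, with the roles of $k$ and $\theta$ exchanged, shows that $\tau$ is nonincreasing. Since $0\le\tau\le1$, we have for $k<k'$
$$0\le\bigl(k'+\tau(k')\bigr)-\bigl(k+\tau(k)\bigr)\le k'-k .$$
Hence $\operatorname{Var}(K+\tau(K))\le\operatorname{Var}K$, and so
$$\operatorname{Var}X\le\operatorname{Var}K+\mathbb E\operatorname{Var}(\Theta\mid K).$$

Given $K$, the variable $\Theta$ has a log-concave density $w$ on $[0,1]$. It remains to show that such a density has variance at most $\frac1{12}$; we recall the standard argument. Let $e_\lambda$ be the density on $[0,1]$ proportional to $e^{\lambda\theta}$, with $\lambda$ chosen to give the same mean as $w$. Unless $w=e_\lambda$ a.e., the set $\{w>e_\lambda\}$ is an interval, with endpoints $\theta_1,\theta_2$, say. Then
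$$\int_0^1(\theta-\theta_1)(\theta-\theta_2)\bigl(w(\theta)-e_\lambda(\theta)\bigr)\,d\theta\le0 .$$
So the variance of $w$ is at most that of $e_\lambda$. With $x=\lambda/2$, the latter is
$$\frac14\Bigl(\frac1{x^2}-\frac1{\sinh^2x}\Bigr)=\frac12\sum_{n\ge1}\frac{\pi^2n^2-x^2}{(\pi^2n^2+x^2)^2}\le\frac12\sum_{n\ge1}\frac1{\pi^2n^2}=\frac1{12}.$$

This proves (2.2). Applying it to $X/h$ gives (2.3), and optimality was shown in Example 2.8. □

**4. Asymptotics of leader election.** A group of $n$ players chooses a leader as follows. In each round, every remaining player tosses a coin that shows heads with probability $p=1-q$. Those who get tails are eliminated, unless all of them do. Let $H_n$ be the number of rounds until one player remains. Janson and Szpankowski [6] proved that, for an explicit continuous function $F$,
$$\mathbb P(H_n\le k)=F(k-\log_{1/p}n)+o(1)$$
uniformly in $k$.

They asked whether $F$ is a distribution function for every $p$, and the question is repeated in [3, Section 5]. It amounts to asking whether $H_n$ is asymptotically a rounded variable $\lceil X+\log_{1/p}n\rceil$. Janson, Lavault and Louchard [5, Example 3.4] showed that this is so for $p\ge\frac12$, and left $p<\frac12$ open.

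THEOREM 4.1. *The function $F$ is not monotone for $0<p\le\frac17$. It is a distribution function for $\frac13\le p<1$.*

We use the known description of $F$ by intervals [2, 6, 9]. Split $[0,1]$ in the ratio $p:q$, split each part in the same way, and so on. Represent the players by independent uniform points. The survivors after $k$ rounds are then the points in the leftmost occupied interval of generation $k$.

Put $\rho:=q/p$. Let $\ell_j:=\rho^{b(j)}$, where $b(j)$ is the binary digit sum of $j$, and let $r_j:=\ell_0+\dots+\ell_j$ and $r_{-1}:=0$. The intervals of generation $k$ are $p^k[r_{j-1},r_j)$ for $0\le j<2^k$, so
$$\mathbb P(H_n\le k)=\sum_{j<2^k}np^k\ell_j(1-p^kr_j)^{n-1}.$$
Letting $n\to\infty$ with $np^k\to x$, we find by dominated convergence that

$$(4.1)\qquad F(y)=G(p^y),\qquad G(x):=\sum_{j\ge0}x\ell_je^{-xr_j}.$$

Thus $F$ is nondecreasing if and only if $G$ is nonincreasing.

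Let $A(t):=t-r_{j-1}$ for $r_{j-1}\le t<r_j$. Integrating over each of these intervals gives

$$(4.2)\qquad 1-G(x)=x^2\int_0^\infty e^{-xt}A(t)\,dt .$$

Here $A(t)\le t$, and $A(t)=o(t)$ as $t\to\infty$, since the intervals of generation $k$ have length at most $\max(p,q)^k$. Hence $G(0+)=1$. Moreover, $G(x)\le(x+1)e^{-x}$ by (4.1). So $F$ has limits $0$ and $1$, and only monotonicity is at issue.

PROOF OF THEOREM 4.1. *The case $p\le\frac17$.* Now $\rho\ge6$. We show that $G'(x)>0$ at $x=0.7p$. With $\psi(y):=(y-1)e^{-y}$ and $y_j:=xr_j$,
$$-G'(x)=\sum_{j\ge0}T_j,\qquad T_j:=\ell_j\psi(y_j).$$
The lengths $\ell_0,\dots,\ell_5$ are $1,\rho,\rho,\rho^2,\rho,\rho^2$, and $y_0,\dots,y_5$ are
$$0.7p,\quad 0.7,\quad 1.4-0.7p,\quad 0.7(1+\rho),\quad 0.7(1+\rho+q),\quad 0.7(1+2\rho).$$
The function $\psi$ increases on $[0,2]$ and decreases on $[2,\infty)$. Therefore
$$\sum_{j\ge6}T_j\le\int_{r_5}^\infty\psi(xt)\,dt=(1+\rho)(1+2\rho)e^{-y_5}=:T_* .$$

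Each of $T_0$, $T_1+T_2$, $T_3$, $T_4$, $T_5$ and $T_*$ is a decreasing function of $\rho\ge6$:

- For $T_0$, this holds because $y_0\le0.1$ decreases with $\rho$.
- Since $1.3\le y_2\le1.4$, the derivative of $T_1+T_2$ is
$$\psi(0.7)+\psi(y_2)+0.7pq\,\psi'(y_2)<-0.148+0.099+0.02<0.$$
- For $j=3,4,5$, we have $y_j\ge4.9$ and $dy_j/d\rho\ge0.7$. So the logarithmic derivative of $T_j$ is at most $2/\rho-0.7(1-1/3.9)<0$.
- The logarithmic derivative of $T_*$ is at most $2/\rho-1.4<0$.

It is therefore enough to take $\rho=6$, where
$$\begin{aligned}T_0&=-0.9e^{-0.1}<-0.814,& T_1+T_2&=1.8(e^{-1.3}-e^{-0.7})<-0.403,\\ T_3&=140.4e^{-4.9}<1.046,& T_4&=27e^{-5.5}<0.111,\\ T_5&=291.6e^{-9.1}<0.033,& T_*&=91e^{-9.1}<0.011.\end{aligned}$$
Adding, we obtain $G'(0.7p)>0.016$. Hence $F$ is not monotone.

*The case $p\ge\frac13$.* By [5], we may assume $p\le\frac12$, so that $1\le\rho\le2$. Put $A_1(t):=\int_0^tA$ and $A_2(t):=\int_0^tA_1$. Two integrations by parts in (4.2) give
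$$1-G(x)=\int_0^\infty y^3e^{-y}\,\frac{A_2(y/x)}{(y/x)^3}\,dy .$$
It thus suffices to show that $A_2(t)/t^3$ is nonincreasing, that is, that
$$Q(t):=3A_2(t)-tA_1(t)=\int_0^t(2t-3u)A(u)\,du\ge0 .$$

We prove by induction on $k$ that, with $L:=p^{-k}=(1+\rho)^k$,

$$(4.3)\qquad A_1(t)\le\frac tL\,A_1(L)\quad\text{and}\quad Q(t)\ge0\qquad\text{for }0\le t\le L .$$

For $k=0$, this holds because $A(t)=t$ on $[0,1)$. Assume (4.3) for $k$. Since $\ell_{2^k+j}=\rho\ell_j$ for $j<2^k$, we have $A(L+\rho t)=\rho A(t)$ for $0\le t<L$. Consequently, for $0\le t\le L$,
$$\begin{aligned}A_1(L+\rho t)&=A_1(L)+\rho^2A_1(t),\\ Q(L+\rho t)&=Q(L)+\rho^3Q(t)+2\rho tA_1(L)-\rho^2LA_1(t).\end{aligned}$$
By (4.3), the second identity gives
$$Q(L+\rho t)\ge\rho(2-\rho)\,tA_1(L)\ge0.$$

Next, let $b:=A_1(L)/L$. The corresponding ratio at $(1+\rho)L$ is $b':=b(1+\rho^2)/(1+\rho)\ge b$, so $A_1(t)\le b't$ on $[0,L]$. Furthermore,
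$$A_1(L+\rho t)\le bL+\rho^2bt\le b'(L+\rho t),\qquad 0\le t\le L,$$
because the last inequality is linear in $t$ and holds at both endpoints. This proves (4.3) for $k+1$. □

**5. Final remarks.** Theorem 4.1 answers the question of [6] in the negative, but it does not determine the set of $p$ for which $F$ is monotone. The range $\frac17<p<\frac13$ remains undecided, and we have not proved that there is a single threshold.

The constants in (2.3) are optimal over all log-concave laws, but we do not know the best upper bound for each fixed value of $\sigma^2=\operatorname{Var}X$. For an exponential law, the formulas in [10, Example 6.10] give $\max_\alpha\operatorname{Var}X_\alpha=\frac14\coth^2(1/(2\sigma))$. It would be interesting to know whether this is the maximum over all log-concave laws with variance $\sigma^2$.

## References

[1] Efron, B. (1965). Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* **36** 272–279.

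[2] Fill, J. A., Mahmoud, H. M. and Szpankowski, W. (1996). On the distribution for the duration of a randomized leader election algorithm. *Ann. Appl. Probab.* **6** 1260–1283.

[3] Janson, S. (2006). Rounding of continuous random variables and oscillatory asymptotics. *Ann. Probab.* **34** 1807–1826.

[4] Janson, S. (2025). Rounding of discrete variables. arXiv:2504.06601.

[5] Janson, S., Lavault, C. and Louchard, G. (2008). Convergence of some leader election algorithms. arXiv:0802.1389.

[6] Janson, S. and Szpankowski, W. (1997). Analysis of an asymmetric leader election algorithm. *Electron. J. Combin.* **4** R17.

[7] Karlin, S. (1968). *Total Positivity* **I**. Stanford Univ. Press.

[8] Kendall, M. G. (1938). The conditions under which Sheppard's corrections are valid. *J. Roy. Statist. Soc.* **101** 592–605.

[9] Mohamed, H. (2007). A probabilistic analysis of a leader election algorithm. arXiv:cs/0702056.

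[10] Plaue, M. and Gutzeit, M. (2026). Some explicit non-asymptotic error bounds for Sheppard's corrections to the mean and variance. arXiv:2612.12961.

[11] Sheppard, W. F. (1898). On the calculation of the most probable values of frequency-constants, for data arranged according to equidistant divisions of a scale. *Proc. London Math. Soc.* **29** 353–380.

[12] Zygmund, A. (1959). *Trigonometric Series* **I**, 2nd ed. Cambridge Univ. Press.
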